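\documentclass{amsart}
\usepackage{amssymb}
\def\C{{\mathbb C}}
\def\R{{\mathbb R}}
\def\abs#1{\left|#1\right|}
\def\norm#1{\left\|#1\right\|}
\def\eps{\varepsilon}
\def\Mult{{\mathcal M}}
\DeclareMathOperator\df{def}
\DeclareMathOperator\dist{dist}
\DeclareMathOperator\ev{ev}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem*{defn}{Definition}

\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\begin{document}
\title[Almost multiplicative functionals]{Almost multiplicative functionals on algebras of holomorphic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the algebras $R(K)$ and $A(K)$ have Johnson's AMNM property for every compact set $K\subset\C$: a linear functional that is multiplicative up to $\delta$ lies within $51\sqrt\delta$ of a point evaluation or of zero. The exponent is optimal. The algebra $R(K)$ is also AMNM for every compact subset of a Riemann surface. In two variables the property fails: we construct a smoothly bounded pseudoconvex domain $\Omega\subset\C^2$ for which none of $P(\overline\Omega)$, $A(\Omega)$, $H^\infty(\Omega)$ has it. This settles the cases of $R(K)$ and $A(\Omega)$ left open by Jarosz in 1997.
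\end{abstract}

\maketitle

\section{Introduction}
A classical fact about uniform algebras says that, for compact $K\subset\C$, each character of the algebra $R(K)$ of uniform limits of rational functions is the evaluation at a point of $K$. By a theorem of Arens \cite{Arens}, the same is true of the algebra $A(K)$ of continuous functions on $K$ that are holomorphic in its interior. Neither result requires any regularity of $K$.

One may ask whether these results survive a small error in the multiplicativity. Following Johnson \cite{Johnson}, a Banach algebra is called AMNM if its almost multiplicative linear functionals are near multiplicative ones. Johnson established this property for many classical algebras, among them $C(X)$ and the disc algebra; for later work on other classes of algebras, see \cite{Choi,Howey}. Sidney \cite{Sidney} showed that a uniform algebra can fail to be AMNM. The closest earlier work is that of Jarosz \cite{Jarosz}, who calls the property f-stability. He proved it for uniform algebras with one generator, and for restricted classes of algebras $R(K)$, $K\subset\C$, and $A(\Omega)$, $\Omega\subset\C^n$. Whether it holds for $R(K)$ with $K$ arbitrary, and for $A(\Omega)$ with $\Omega$ an arbitrary bounded pseudoconvex domain, was left open. To our knowledge, both questions have remained so.

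We answer the first question positively (theorem~\ref{main}). For every compact $K\subset\C$, a functional on $R(K)$ or $A(K)$ with multiplicative defect $\delta$ is within $51\sqrt\delta$ of a point evaluation or of zero, and the square root cannot be improved. The AMNM property extends to products of plane sets and to compact subsets of Riemann surfaces (corollaries~\ref{products} and \ref{surfaces}), and almost multiplicative operators on $R(K)$ or $A(K)$ are close to compositions (theorem~\ref{operators}). We answer the second question negatively (theorem~\ref{counterexample}), by means of a smoothly bounded domain in $\C^2$ that is strictly pseudoconvex outside one circle. The example also shows that Jarosz's theorem on one generator does not extend to two generators. We make no claim about $H^\infty$ of plane domains.

The plan of the proof comes from Vernaeve's description of the multiplicative functionals on Colombeau algebras \cite{Vernaeve}. There, the values of the functional on the coordinates single out a generalized point $\lambda$. The kernel contains $x-\lambda$, and invertibility prevents $\lambda$ from lying outside the manifold. Homomorphisms are then treated one evaluation at a time. A net of functionals $\phi$ with negligible defects is an exactly multiplicative functional on an algebra of nets, so the same plan suggests itself here. However, $\phi(z)$ locates the point only up to an error of order $\delta$, and $K$ may have structure at much smaller scales. We replace $\phi(z)$ by $\phi(zh)$, where $h$ nearly solves an extremal problem that detects the relevant scale. We then move the point slightly, by averaging a Newtonian potential as in the work of Bishop \cite{Bishop} and Browder \cite{Browder}. The resulting proposition~\ref{key} holds for any element of any uniform algebra. The domain in $\C^2$ is modelled on the Hartogs domains of Sibony \cite{Sibony} and Forn\ae ss--Sibony \cite{FS}.

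\section{Preliminaries}
By a uniform algebra on a compact Hausdorff space $X$, we mean a closed subalgebra of $C(X)$ containing the constants. Evaluation at $y\in X$ is written $\ev_y$. Measures are regular complex Borel measures, $da$ is area measure, and $B(y,r)\subset\C$ is an open disc.

The defect of a bounded linear map $T$ between uniform algebras is
\[\df(T)=\sup\{\norm{T(fg)-T(f)T(g)}: \norm f\le1,\ \norm g\le 1\}.\]
All linear maps will be bounded. (For functionals with finite defect this is automatic \cite[Prop.~5.5]{JaroszLNM}.) We write $\Mult(A)$ for the set of multiplicative linear functionals on $A$, including $0$. Then $A$ is AMNM if for each $\eps>0$ there is $\delta>0$ such that $\dist(\phi,\Mult(A))\le\eps$ for all $\phi\in A^*$ with $\df(\phi)\le\delta$.

\begin{lemma}\label{basic}
Let $A$ be a uniform algebra and $\phi\in A^*$ with $\df(\phi)\le\delta$.
\begin{enumerate}
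\item $\norm\phi\le1+\delta$.
\item If $e$ is an element of $\{0,1\}$ nearest to $\phi(1)$, then $\abs{\phi(1)-e}\le\sqrt\delta$.
\end{enumerate}
\end{lemma}
\begin{proof}
Taking $f=g$ gives $\norm\phi^2\le\norm\phi+\delta$, whence (1). Taking $f=g=1$ gives $\abs{\phi(1)}\abs{1-\phi(1)}\le\delta$, whence (2).
\end{proof}

Let $K\subset\C$ be compact and nonempty. We write $z$ for the coordinate function. For an open set $U\subseteq K$, let $A(K,U)$ be the algebra of those $f\in C(K)$ that are holomorphic on $U$. This includes $A(K)$, and also $A(U)=A(\overline U,U)$ for bounded open $U$.

\begin{defn}
A planar algebra on $K$ is a uniform algebra $A$ with $R(K)\subseteq A\subseteq C(K)$ such that, for each $y\in K$, the ideal $(z-y)A$ is dense in $\{f\in A: f(y)=0\}$.
\end{defn}
Both $R(K)$ and $A(K,U)$ are planar (lemma~\ref{planar}).

For a compact subset $K$ of a Riemann surface, $R(K)$ is the closure in $C(K)$ of the functions holomorphic near $K$. In the plane this agrees with the earlier definition, by Runge's theorem. For a bounded domain $\Omega\subset\C^2$, $H^\infty(\Omega)$ is the algebra of bounded holomorphic functions, $A(\Omega)$ consists of those that extend continuously to $\overline\Omega$, and $P(\overline\Omega)$ is the closure of the polynomials.

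\section{Localization of almost multiplicative functionals}
In this section, $A$ is a uniform algebra on $X$, $u\in A$, and $\phi\in A^*$ has defect at most $\delta>0$. We put
\[\eta=4\sqrt\delta,\qquad \beta(f,g)=\phi(fg)-\phi(f)\phi(g),\]
so that $\abs{\beta(f,g)}\le\frac{\eta^2}{16}\norm f\norm g$.

\begin{defn}
A weight is an element $h\in A$ with $\phi(h)=1$ and $\norm h\le1/\eta$. Its centre is $\lambda_h=\phi(uh)$, and its spread is $s_h=\norm{(u-\lambda_h)h}$.
\end{defn}
If $h$ is a weight, then $\phi((u-\lambda_h)h)=0$. Hence, for all $g\in A$,
\begin{equation}\label{weight}
\abs{\phi(hg)-\phi(g)}\le\frac\eta{16}\norm g,\qquad
\abs{\phi((u-\lambda_h)hg)}\le\frac{\eta^2}{16}\,s_h\norm g.
\end{equation}

\begin{lemma}\label{centres}
Any two weights $h$, $h'$ satisfy $\abs{\lambda_h-\lambda_{h'}}\le\frac\eta{15}(s_h+s_{h'})$.
\end{lemma}
\begin{proof}
Apply $\phi$ to the identity
\[(\lambda_{h'}-\lambda_h)hh'=(u-\lambda_h)hh'-(u-\lambda_{h'})h'h.\]
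By (\ref{weight}), $\abs{\phi(hh')}\ge\frac{15}{16}$, and the value of $\phi$ on the right hand side has modulus at most $\frac\eta{16}(s_h+s_{h'})$.
\end{proof}

\begin{lemma}\label{measures}
Suppose that weights exist and that the infimum $s$ of their spreads is positive. Let $h_0$ be a weight with $s_{h_0}\le2s$, and let $\lambda=\lambda_{h_0}$. Then there are measures $\mu_1$, $\mu_2$ on $X$ with $\norm{\mu_1}\le\eta$ and $\norm{\mu_2}\le\frac5{4s}$ such that
\[\phi(g)=\int g\,d\mu_1+\int(u-\lambda)g\,d\mu_2,\quad\forall g\in A.\]
\end{lemma}
\begin{proof}
Let $h$ be any weight. By lemma~\ref{centres},
\[s_h\le\norm{(u-\lambda)h}+\frac{\abs{\lambda-\lambda_h}}\eta\le\norm{(u-\lambda)h}+\frac{2s+s_h}{15}.\]
As $s_h\ge s$, this gives $\norm{(u-\lambda)h}\ge\frac45s$.

Now let $g\in A$. If $\abs{\phi(g)}>\eta\norm g$, then $g/\phi(g)$ is a weight, so $\abs{\phi(g)}\le\frac5{4s}\norm{(u-\lambda)g}$. In all cases, therefore,
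\[\abs{\phi(g)}\le\eta\norm g+\frac5{4s}\norm{(u-\lambda)g}.\]
Give $C(X)\oplus C(X)$ the norm $\eta\norm{g_1}+\frac5{4s}\norm{g_2}$. The functional $(g,(u-\lambda)g)\mapsto\phi(g)$ has norm at most $1$ on its domain. The theorems of Hahn--Banach and Riesz yield $\mu_1$ and $\mu_2$.
\end{proof}

\begin{prop}\label{key}
Let $A$ be a uniform algebra, $u\in A$, and $\phi\in A^*$ with $\df(\phi)\le\delta$. Then there exists $y\in\C$ such that
\[\abs{\phi(f)}\le25\sqrt\delta\,\norm f,\quad\forall f\in\overline{(u-y)A}.\]
\end{prop}
\begin{proof}
If $\delta=0$, take $y=\phi(u)$. Let $\delta>0$. By continuity, it is enough to consider $f=(u-y)g$ with $g\in A$. There are three possibilities.

(1) There are no weights. Then $\norm\phi\le\eta$, and any $y$ will do.

(2) There are weights $h_n$ with $s_{h_n}\to0$. By lemma~\ref{centres}, their centres converge to some $y\in\C$. As $\norm{h_n}\le1/\eta$, we get $\norm{(u-y)h_n}\to0$. So $\phi(h_nf)\to0$ for $f=(u-y)g$, and (\ref{weight}) gives $\abs{\phi(f)}\le\frac\eta{16}\norm f$.

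(3) The infimum $s$ of the spreads is positive. Take $h_0$, $\lambda$, $\mu_1$, $\mu_2$ as in lemma~\ref{measures}. By (\ref{weight}), there are also measures $\mu_3$, $\mu_4$ on $X$ with $\norm{\mu_3}\le\frac18\eta^2s$ and $\norm{\mu_4}\le\frac1{16}\eta$ such that
\[\phi((u-\lambda)h_0g)=\int g\,d\mu_3,\qquad\phi(h_0g)-\phi(g)=\int g\,d\mu_4,\quad\forall g\in A.\]
Let $r=\eta s$ and $\sigma=\abs{\mu_3}+r\abs{\mu_1}+r\abs{\mu_4}+r^2\abs{\mu_2}$. Then
\[\norm\sigma\le\Big(\frac18+1+\frac1{16}+\frac54\Big)\eta r=\frac{39}{16}\,\eta r.\]
For each $\zeta\in\C$, the mean of $y\mapsto1/\abs{\zeta-y}$ over $B(\lambda,r)$ is at most $2/r$. By Tonelli's theorem, there is thus a point $y\in B(\lambda,r)$ with
\begin{equation}\label{potential}
\int\frac{d\sigma}{\abs{u-y}}\le\frac{2\norm\sigma}r\le\frac{39}8\,\eta.
\end{equation}
In particular, $u\ne y$ almost everywhere with respect to $\sigma$.

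Put $t=y-\lambda$ and let $f=(u-y)g$. Since $h_0f=(u-\lambda)h_0g-th_0g$ and $(u-\lambda)g=f+tg$, we have
\begin{align*}
\phi(f)&=\phi(h_0f)-\int f\,d\mu_4,\\
\phi(h_0f)&=\int g\,d\mu_3-t\phi(g)-t\int g\,d\mu_4,\\
\phi(g)&=\int g\,d\mu_1+\int f\,d\mu_2+t\int g\,d\mu_2.
\end{align*}
Together, these give
\[\phi(f)=-\int f\,d(\mu_4+t\mu_2)+\int g\,d(\mu_3-t\mu_1-t\mu_4-t^2\mu_2).\]
As $\abs t<r$, the last measure is dominated by $\sigma$. Moreover $\abs g\le\norm f/\abs{u-y}$ almost everywhere with respect to $\sigma$. By (\ref{potential}),
\[\abs{\phi(f)}\le\Big(\frac1{16}+\frac54+\frac{39}8\Big)\eta\norm f=\frac{99}4\sqrt\delta\,\norm f.\qedhere\]
\end{proof}

\section{Almost multiplicative functionals on $R(K)$ and $A(K)$}
\begin{thm}\label{main}
\hfil
\begin{enumerate}
\item Let $K\subset\C$ be a nonempty compact set and $A$ a planar algebra on $K$, e.g.\ $R(K)$ or $A(K)$. Let $\phi\in A^*$ with $\df(\phi)\le\delta$, and let $e$ be an element of $\{0,1\}$ nearest to $\phi(1)$. Then there exists $y\in K$ with
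\[\norm{\phi-e\ev_y}\le51\sqrt\delta.\]
In particular, $A$ is AMNM.
\item There are a compact set $K\subset\C$ and functionals $\phi_n$ on $R(K)$, $n\ge2$, with
\[\df(\phi_n)\le\frac3{n^2},\qquad\dist(\phi_n,\Mult(R(K)))\ge\frac1n.\]
So the exponent in part~1 is optimal, even for a fixed set.
\end{enumerate}
\end{thm}
\begin{proof}
(1) Let $y$ be given by proposition~\ref{key} for $u=z$. If $y\in K$, then $f-f(y)\in\overline{(z-y)A}$ for each $f\in A$, so
\[\abs{\phi(f)-\phi(1)f(y)}\le25\sqrt\delta\,\norm{f-f(y)}\le50\sqrt\delta\,\norm f,\]
and lemma~\ref{basic} gives the claim. If $y\notin K$, then $z-y$ is invertible in $A$, so $\norm\phi\le25\sqrt\delta$. Then $e\le26\sqrt\delta$ by lemma~\ref{basic}, and the claim holds for every point of $K$.

(2) For $n\ge2$, let $x_n=n\,2^{n+2}(z-2^{-n})$ and $K_n=\{1/n\le\abs{x_n}\le n\}$. These annuli lie in pairwise disjoint closed discs that shrink to $0$. Let $K=\{0\}\cup\bigcup_nK_n$, and let $\phi_n(f)$ be the mean of $f$ over the circle $\abs{x_n}=1$.

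If $f$, $g\in R(K)$ have norm at most $1$, their Laurent coefficients $a_j$, $b_j$ in the variable $x_n$ are bounded by $n^{-\abs j}$. Hence
\[\abs{\phi_n(fg)-\phi_n(f)\phi_n(g)}=\Big|\sum_{j\ne0}a_jb_{-j}\Big|\le\frac2{n^2-1}\le\frac3{n^2}.\]
By Runge's theorem, $R(K)$ contains the characteristic function $1_n$ of $K_n$ and the functions $f_\pm=\frac1nx_n^{\pm1}1_n$. All three have norm $1$. Since $\phi_n(1_n)=1$, the functional $\phi_n$ is at distance at least $1$ from $0$ and from $\ev_y$, $y\notin K_n$. For $y\in K_n$, we have $\max_\pm\abs{f_\pm(y)}\ge1/n$, whereas $\phi_n(f_\pm)=0$.
\end{proof}

\begin{rem}
Let $(\phi_\eps)_{0<\eps<1}$ be a net in $A^*$ whose defects are negligible, i.e., $O(\eps^b)$ for every $b$. It induces a multiplicative functional, with values in the Colombeau generalized numbers, on the algebra of moderate nets in $A$ modulo negligible ones. The square root of a negligible net is negligible. So for planar $A$, this functional is an idempotent times the evaluation at a generalized point $(y_\eps)_\eps$ of $K$. This is the conclusion reached in \cite{Vernaeve} for nets of smooth functions.
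\end{rem}

\begin{cor}\label{products}
Let $A_j$ be a planar algebra on $K_j$, for $j=1,\dots,n$. Let $A$ be the uniform algebra on $K_1\times\dots\times K_n$ generated by the functions $f(z_j)$, $f\in A_j$, $1\le j\le n$. Then $\dist(\phi,\Mult(A))\le(50n+1)\sqrt{\df(\phi)}$ for all $\phi\in A^*$.
\end{cor}
\begin{proof}
Let $\delta=\df(\phi)$, and let $y_j$ be given by proposition~\ref{key} for $u=z_j$. If some $y_j\notin K_j$, then $\norm\phi\le25\sqrt\delta$. Otherwise, for $f\in A$ put $f_j=f(y_1,\dots,y_j,z_{j+1},\dots,z_n)$. Then $f_{j-1}-f_j\in\overline{(z_j-y_j)A}$. This is clear when $f$ is a product of generators, and follows in general by linearity and continuity. As $\norm{f_{j-1}-f_j}\le2\norm f$, summing over $j$ gives $\abs{\phi(f)-\phi(1)f(y)}\le50n\sqrt\delta\,\norm f$. Now apply lemma~\ref{basic}.
\end{proof}

The coordinate may also be replaced by a function of bounded valence, at the cost of a smaller exponent.

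\begin{thm}\label{valence}
Let $A$ be a uniform algebra, $u\in A$ and $d\ge1$. Suppose that $\overline{(u-y)A}$ has codimension at most $d$ in $A$, for each $y\in\C$. Then each $\phi\in A^*$ with $\df(\phi)\le\delta\le1$ satisfies
\[\dist(\phi,\Mult(A))\le109\,d\,\delta^{1/(2d)}.\]
\end{thm}
\begin{proof}
Take $y$ from proposition~\ref{key} and let $I=\overline{(u-y)A}$. If $I=A$, then $\norm\phi\le25\sqrt\delta$. Otherwise, put the commuting multiplication operators on $A/I$ simultaneously in triangular form. The diagonal entries are characters of $A$. Repeating one of them if necessary, we get characters $m_1,\dots,m_d$ for which the Cayley--Hamilton theorem gives
\[\prod_{i=1}^d(f-m_i(f))\in I,\quad\forall f\in A.\]
Since $\norm\phi\le2$, induction on $d$ shows that
\[\abs{\phi(g_1\cdots g_d)-\phi(g_1)\cdots\phi(g_d)}\le2^d\delta\norm{g_1}\cdots\norm{g_d},\quad\forall g_1,\dots,g_d\in A.\]
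Take $g_i=f-m_i(f)$ and write $\ell_i=\phi-\phi(1)m_i$. We obtain
\[\prod_{i=1}^d\abs{\ell_i(f)}\le(25+2^d)\sqrt\delta\,(2\norm f)^d\le54^d\sqrt\delta\,\norm f^d.\]
By lemma~\ref{linear forms}, $\norm{\ell_i}\le108\,d\,\delta^{1/(2d)}$ for some $i$. Lemma~\ref{basic} completes the proof.
\end{proof}

\begin{cor}\label{surfaces}
For every nonempty compact subset $K$ of a connected Riemann surface, $R(K)$ is AMNM.
\end{cor}
\begin{proof}
By lemma~\ref{codimension}, theorem~\ref{valence} applies.
\end{proof}

\section{Almost multiplicative maps $A\to B$}
For a planar algebra $A$ on $K$, let $d_A(y,y')=\norm{\ev_y-\ev_{y'}}$ be the Gleason distance on $K$.

\begin{thm}\label{operators}
Let $A$ be a planar algebra on $K$ and $B$ a uniform algebra on $Y$. Let $T$: $A\to B$ be linear with $\df(T)\le\delta<1/4$.
\begin{enumerate}
\item There are an idempotent $e\in B$ and a (not necessarily continuous) map $\tau$: $Y\to K$ such that
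\[\sup_Y\abs{Tf-e\cdot(f\circ\tau)}\le51\sqrt\delta\,\norm f,\quad\forall f\in A.\]
If $T1=1$, one can take $e=1$.
\item Suppose also that $B$ is a planar algebra on $Y\subset\C$, and that $T$ is bijective with $T1=1$ and $\df(T^{-1})\le\delta$. Let $\tau$, $\tau'$ be the maps that part~1 associates with $T$, $T^{-1}$. Then, for $p$, $q\in Y$ and $y\in K$, the quantities
\[\abs{d_A(\tau(p),\tau(q))-d_B(p,q)},\qquad d_A(\tau(\tau'(y)),y),\qquad d_B(\tau'(\tau(p)),p)\]
are at most $115\sqrt\delta$.
\end{enumerate}
\end{thm}
\begin{proof}
(1) Each $\zeta$ in the spectrum of $T1$ satisfies $\abs{\zeta(1-\zeta)}\le\delta<1/4$, so $\operatorname{Re}\zeta\ne1/2$. The holomorphic functional calculus gives an idempotent $e\in B$ such that $e(p)$ is the element of $\{0,1\}$ nearest to $(T1)(p)$, for each $p\in Y$. Now apply theorem~\ref{main} to each functional $\ev_p\circ T$.

(2) By lemma~\ref{basic}, $T$ and $T^{-1}$ have norm at most $1+\delta$. Hence $\norm{T^*(\ev_p-\ev_q)}$ differs from $d_B(p,q)$ by at most $2\delta$. By part~1, it differs from $d_A(\tau(p),\tau(q))$ by at most $102\sqrt\delta$. Further,
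\begin{align*}
d_A(\tau(\tau'(y)),y)&\le\norm{\ev_{\tau(\tau'(y))}-T^*\ev_{\tau'(y)}}+\norm{T^*\big(\ev_{\tau'(y)}-(T^{-1})^*\ev_y\big)}\\
&\le51(2+\delta)\sqrt\delta.
\end{align*}
The third estimate follows by symmetry.
\end{proof}

\section{Almost multiplicative functionals on a domain in $\C^2$}
Proposition~\ref{key} locates each coordinate separately. On a product this is enough, by corollary~\ref{products}. We now show that in general it is not.

Let $\chi$ be the convolution of $\max(t,0)$ with a smooth even probability density supported in $[-1,1]$. Then $\chi$ is smooth, convex and nondecreasing, and $\chi(t)\ge\max(t,0)$. It vanishes for $t\le-1$, is less than $1$ for $t<1$, and equals $t$ for $t\ge1$.

\begin{lemma}\label{rho}
There exist a smooth subharmonic function $\rho\ge0$ on $\C$, a point $c$ with $\abs c\le1$ and, for each $n\ge10$, an integer $k_n\ge1$ and an affine function $x_n=(z-c_n)/r_n$ with $r_n>0$, such that:
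\begin{enumerate}
\item the disc $D_n=\{\abs{x_n}\le2\}$ lies in $\{\abs z\le1\}$, and $k_n\rho\le2.2$ on $D_n$;
\item $k_n\rho\le0.1$ at the $n$ points where $x_n^n=1$;
\item $k_n\rho\ge1.9$ where $\abs{x_n}\le1/2$;
\item $k_n\rho\ge\abs{x_n}^2-5$ on $\C$;
\item $\Delta\rho>0$ on $\C\setminus\{c\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
For $n\ge10$, let
\[V_n(x)=\chi\big(2+n^{-2}\log\abs{x^n-1}\big)+\chi\big(\abs x^2-5\big),\]
with $\chi(-\infty)=0$. This function is smooth, subharmonic and nonnegative on $\C$, and it vanishes near each $n$-th root of unity. For $\abs x\le2$, the second term is zero and $\log\abs{x^n-1}\le n$, so $V_n\le2.1$. For $\abs x\le1/2$, we have $\abs{x^n-1}\ge1/2$, so $V_n\ge1.9$. Finally, $V_n\ge\abs x^2-5$ everywhere.

Let $c_{10}=0$ and $r_{10}=1/2$. Given $x_n$, put $v_n=V_n(x_n)$ and $c_{n+1}=c_n+r_n$. Choose $r_{n+1}\le r_n/2$ so small that $D_{n+1}\subset D_n$ and $v_n=0$ on $D_{n+1}$. The discs $D_n$ shrink to a point $c$.

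Let $k_{10}=1$. For $n>10$, choose $k_n\ge k_{n-1}$ so large that the $C^n$ norm of $v_n/k_n$ on $\{\abs z\le n\}$ is at most $2^{-n}/k_{n-1}$. Then
\[\rho=\sum_{n\ge10}\frac{v_n}{k_n}\]
converges locally uniformly with all derivatives, and $k_n\rho\ge v_n$ on $\C$. This gives (3) and (4). On $D_n$, the terms of index less than $n$ vanish, and those of index greater than $n$ add up to at most $2^{-n}/k_n$. So $k_n\rho\le v_n+0.1$ on $D_n$, which gives (1) and (2). If $z\ne c$, then $\abs{x_n(z)}^2>6$ for large $n$, and there $\Delta v_n>0$. This gives (5).
\end{proof}

\begin{thm}\label{counterexample}
There exists a bounded pseudoconvex domain $\Omega\subset\C^2$ with $C^\infty$ boundary which has the following properties.
\begin{enumerate}
\item $\overline\Omega$ is polynomially convex, and $\partial\Omega$ is strictly pseudoconvex outside one circle.
\item There are functionals $\phi_n$ on $H^\infty(\Omega)$, each an average of finitely many evaluations at points of $\Omega$, such that $\df(\phi_n)\to0$ and
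\[\dist\big(\phi_n|_A,\Mult(A)\big)\ge\frac1{20}\]
for all $n$ and all closed algebras $A$ with $P(\overline\Omega)\subseteq A\subseteq H^\infty(\Omega)$.
\end{enumerate}
In particular, $A(\Omega)$, $H^\infty(\Omega)$ and the doubly generated algebra $P(\overline\Omega)$ are not AMNM.
\end{thm}
\begin{proof}
With $\rho$ as in lemma~\ref{rho}, let
\[\psi(z,w)=\abs w^2e^{2\rho(z)}+\chi(\abs z^2-2),\qquad\Omega=\{\psi<1\}.\]
The set $\Omega$ is a bounded union of discs centred at the points $(z,0)$, $\abs z^2<3$, so it is connected. On $\overline\Omega$ we have $\abs w\le e^{-\rho(z)}$. For $\abs z\le1$, the fibre of $\Omega$ over $z$ is exactly $\{\abs w<e^{-\rho(z)}\}$.

(1) The function $\psi$ is smooth and plurisubharmonic on $\C^2$, since its first term is $\exp(2\log\abs w+2\rho)$. Consider a point with $\psi=1$. If $w\ne0$, then $\partial\psi/\partial w\ne0$. If $w=0$, then $\abs z^2=3$ and $\partial\psi/\partial z=\bar z\ne0$. So $\Omega$ is smoothly bounded and pseudoconvex, and $\overline\Omega=\{\psi\le1\}$. This set is polynomially convex, because polynomial and plurisubharmonic hulls in $\C^2$ coincide \cite[Thm.~4.3.4]{Hormander}.

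Where $w\ne0$ and $\Delta\rho>0$, the complex Hessian of $\exp(2\log\abs w+2\rho)$ is positive definite. At boundary points with $w=0$, the complex Hessian of $\psi$ is $\operatorname{diag}(1,e^{2\rho})$. So $\partial\Omega$ is strictly pseudoconvex outside the circle $\partial\Omega\cap\{z=c\}$.

(2) Fix $n\ge10$ and write $k=k_n$, $x=x_n$. Let $z_1,\dots,z_n$ be the points where $x^n=1$. Put $t_1=e^{-2.2/k}$ and $t_2=e^{-0.1/k}$. By lemma~\ref{rho}, $\Omega$ contains $D_n\times B(0,t_1)$ and the discs $\{z_j\}\times B(0,t_2)$. For $f\in H^\infty(\Omega)$, define
\[(\Phi f)(w)=\frac1n\sum_{j=1}^nf(z_j,w)\quad(\abs w<t_2),\qquad\phi_n(f)=(\Phi f)(e^{-1/k}).\]

We first estimate the defect. Let $\norm f\le1$ and $\abs w<t_1$. The Taylor coefficients $a_l$ of $f(\cdot,w)$ in the variable $x$ satisfy $\abs{a_l}\le2^{-l}$. Hence
\[\abs{(\Phi f)(w)-f(c_n,w)}=\Big|\sum_{l\ge1}a_{ln}\Big|\le2^{1-n}.\]
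Let also $\norm g\le1$, and put $H=\Phi(fg)-(\Phi f)(\Phi g)$. This function is holomorphic and bounded by $2$ on $B(0,t_2)$. The last estimate, applied to $f$, $g$ and $fg$, shows that $\abs H\le6\cdot2^{-n}$ on $B(0,t_1)$. Since $e^{-1/k}=t_1^{3/7}t_2^{4/7}$, Hadamard's three circles theorem gives
\[\df(\phi_n)\le(6\cdot2^{-n})^{3/7}\,2^{4/7}\le4\cdot2^{-3n/7}.\]

Next we estimate the distance to $\Mult(A)$. We have $\norm{\phi_n|_A}=1$, so only characters need to be considered. By polynomial convexity, a character of $A$ acts on polynomials as the evaluation at some point $q\in\overline\Omega$. Consider the polynomials $F=w^k$ and $G=xw^k$. On $\overline\Omega$ we have $\abs F\le e^{-k\rho}\le1$. By lemma~\ref{rho}(4),
\[\abs G\le\abs x\min\big(1,e^{5-\abs x^2}\big)\le\sqrt5\quad\text{on }\overline\Omega.\]
Moreover, $\phi_n(F)=e^{-1}$ and $\phi_n(G)=0$.

If $\abs{F(q)}\le0.3$, then $\abs{\phi_n(F)-F(q)}\ge e^{-1}-0.3>\frac1{20}\norm F$. If $\abs{F(q)}>0.3$, then $\abs{x(q)}>1/2$ by lemma~\ref{rho}(3), because $e^{-1.9}<0.3$. In that case $\abs{\phi_n(G)-G(q)}>0.15>\frac1{20}\norm G$.
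\end{proof}

\appendix
\section{Division by holomorphic functions and products of functionals}
For completeness, we prove three known facts that were used above. The first goes back to Arens \cite{Arens}; see also \cite[Ch.~II]{Gamelin}.

\begin{lemma}\label{planar}
Let $K\subset\C$ be compact and nonempty, and let $U\subseteq K$ be open. Then $R(K)$ and $A(K,U)$ are planar.
\end{lemma}
\begin{proof}
Let $y\in K$. If $f$ is rational without poles on $K$, then so is $(f-f(y))/(z-y)$. This settles the case of $R(K)$.

Let $f\in A(K,U)$ with $f(y)=0$, and extend $f$ continuously to $\C$. For $r>0$, take a smooth function $g$: $\C\to[0,1]$ that is supported in $B(y,2r)$, equals $1$ on $B(y,r)$, and satisfies $\abs{\bar\partial g}\le2/r$. Put
\[f_r(z)=(1-g(z))f(z)+\frac1\pi\int\frac{f(\zeta)\,\bar\partial g(\zeta)}{z-\zeta}\,da(\zeta).\]
Then $f_r$ is continuous, and $\bar\partial f_r=(1-g)\bar\partial f$ in the sense of distributions. So $f_r$ is holomorphic on $U\cup B(y,r)$, and $f_r-f_r(y)\in(z-y)A(K,U)$. Since $\abs{f_r-f}\le9\sup_{B(y,2r)}\abs f$, the functions $f_r-f_r(y)$ converge uniformly to $f$ as $r\to0$.
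\end{proof}

\begin{lemma}\label{codimension}
Let $K$ be a nonempty compact subset of a connected Riemann surface $S$. Then there exist $u\in R(K)$ and $d\ge1$ such that $\overline{(u-y)R(K)}$ has codimension at most $d$, for each $y\in\C$.
\end{lemma}
\begin{proof}
If $K=S$, then $R(K)=\C$. Otherwise, after removing a point, we may assume that $S$ is not compact. Then $S$ carries a nonconstant holomorphic function $u$ \cite[\S26]{Forster}. Each point has a neighbourhood on which $u$ has bounded valence. So there is $d$ such that, for each $y$, the function $u-y$ has at most $d$ zeros in $K$, counted with multiplicity.

A function holomorphic near $K$ that vanishes at these zeros to the same orders is divisible by $u-y$ near $K$. Hence $(u-y)R(K)+E$ is dense in $R(K)$ for some subspace $E$ of dimension at most $d$. The space $\overline{(u-y)R(K)}+E$ is closed, so it equals $R(K)$.
\end{proof}

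The optimal constant in the last lemma is determined in \cite{BST}.

\begin{lemma}\label{linear forms}
Let $\ell_1,\dots,\ell_d$ be bounded linear functionals on a complex normed space. Then
\[\prod_{i=1}^d\norm{\ell_i}\le(2d)^d\sup_{\norm f\le1}\prod_{i=1}^d\abs{\ell_i(f)}.\]
\end{lemma}
\begin{proof}
We may assume that all $\ell_i\ne0$. Choose unit vectors $f_i$ with $\abs{\ell_i(f_i)}\ge\frac12\norm{\ell_i}$. For $t$ in the torus $\abs{t_1}=\dots=\abs{t_d}=1$, let $f_t=\sum_jt_jf_j$, so that $\norm{f_t}\le d$. By Jensen's formula in the variable $t_i$, the mean of $\log\abs{\ell_i(f_t)}$ over the torus is at least $\log\abs{\ell_i(f_i)}$. Summing over $i$, we find $t$ with $\prod_i\abs{\ell_i(f_t)}\ge2^{-d}\prod_i\norm{\ell_i}$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Arens} R.~Arens, \emph{The maximal ideals of certain function algebras}, Pacific J. Math. 8 (1958), 641--648.
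\bibitem{BST} C.~Ben\'\i tez, Y.~Sarantopoulos, A.~Tonge, \emph{Lower bounds for norms of products of polynomials}, Math. Proc. Cambridge Philos. Soc. 124 (1998), 395--408.
\bibitem{Bishop} E.~Bishop, \emph{A minimal boundary for function algebras}, Pacific J. Math. 9 (1959), 629--642.
\bibitem{Browder} A.~Browder, \emph{Point derivations on function algebras}, J. Funct. Anal. 1 (1967), 22--27.
\bibitem{Choi} Y.~Choi, \emph{Approximately multiplicative maps from weighted semilattice algebras}, J. Aust. Math. Soc. 95 (2013), 36--67; arXiv:1203.6691.
\bibitem{FS} J.~E.~Forn\ae ss, N.~Sibony, \emph{Smooth pseudoconvex domains in $\C^2$ for which the corona theorem and $L^p$ estimates for $\bar\partial$ fail}, in: Complex analysis and geometry, Plenum, New York, 1993, 209--222.
\bibitem{Forster} O.~Forster, \emph{Lectures on Riemann surfaces}, Springer, New York, 1981.
\bibitem{Gamelin} T.~W.~Gamelin, \emph{Uniform algebras}, Prentice-Hall, Englewood Cliffs, 1969.
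\bibitem{Hormander} L.~H\"ormander, \emph{An introduction to complex analysis in several variables}, 3rd ed., North-Holland, Amsterdam, 1990.
\bibitem{Howey} R.~A.~J.~Howey, \emph{Approximately multiplicative functionals on algebras of smooth functions}, J. London Math. Soc. (2) 68 (2003), 739--752.
\bibitem{JaroszLNM} K.~Jarosz, \emph{Perturbations of Banach algebras}, Lecture Notes in Math. 1120, Springer, Berlin, 1985.
\bibitem{Jarosz} K.~Jarosz, \emph{Almost multiplicative functionals}, Studia Math. 124 (1997), 37--58.
\bibitem{Johnson} B.~E.~Johnson, \emph{Approximately multiplicative functionals}, J. London Math. Soc. (2) 34 (1986), 489--510.
\bibitem{Sibony} N.~Sibony, \emph{Prolongement des fonctions holomorphes born\'ees et m\'etrique de Carath\'eodory}, Invent. Math. 29 (1975), 205--230.
\bibitem{Sidney} S.~J.~Sidney, \emph{Are all uniform algebras AMNM?}, Bull. London Math. Soc. 29 (1997), 327--330.
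\bibitem{Vernaeve} H.~Vernaeve, \emph{Isomorphisms of algebras of Colombeau generalized functions}, arXiv preprint, December 2006.
\end{thebibliography}

\end{document}
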